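\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={15cm,23cm}]{geometry}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\mathop{\mathrm{Tr}}}
\newcommand{\diag}{\mathop{\mathrm{diag}}}
\newcommand{\dist}{\mathop{\mathrm{dist}}}
\newcommand{\bd}{\mathop{\mathrm{bd}}}
\newcommand{\HS}{{\mathrm{HS}}}
\newcommand{\Vcl}{V_{\mathrm{cl}}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{The optimal rate of quantum ergodicity for quantum graphs without back-scattering}
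\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the quantum variance of a $d$-regular expander with $B$ bonds, equi-transmitting scattering matrices and rationally independent bond lengths is $O(1/B)$. The only assumption on short cycles is that balls of radius $C\log\log B$ contain at most one cycle. The bound agrees with the Feingold--Peres prediction up to an absolute constant and a lower-order term, and we show that the order $1/B$ cannot be improved for any equi-transmitting graph. The proof opens a sparse set of bonds and closes them again, one at a time and in random order. The results apply to random regular graphs and to Ramanujan graphs of large girth.
\end{abstract}

\section{Introduction}

The quantum variance measures how far the eigenfunctions of a quantum system are from being equidistributed. For chaotic systems it is expected to be comparable to the classical variance of the observable divided by the Heisenberg time \cite{FP,Eck}. On a quantum graph with $B$ bonds the Heisenberg time is of order $B$. Accordingly, a field-theoretic calculation of Gnutzmann, Keating and Piotet \cite{GKP} predicts a variance of order $1/B$ when the bond lengths are rationally independent and the classical dynamics has a spectral gap.

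Rigorous results are much weaker, apart from the special graphs built from interval maps in \cite{BKS}. Brammall and Winn \cite{BW} proved quantum ergodicity for expanders with few short cycles, quantised with the equi-transmitting matrices of \cite{HSW}. Their bound is at best $O(1/\log B)$, and they raised the problem of passing the logarithmic barrier. Quantum ergodicity is also known for other large graphs \cite{ALM,ISW,AISW,BLS}, by arguments that follow the dynamics for a time bounded by the radius at which the graph looks like a tree; see \cite{BG} for a recent survey. Longer times have been reached when the model itself is random: for adjacency matrices of random regular graphs \cite{BHY}, for Wigner matrices \cite{CES}, and for eigenvalue statistics of random quantum graphs \cite{MO}.

In this article we obtain the predicted order $1/B$, with no logarithmic loss, for deterministic graphs of fixed degree. The graph needs to be free of pairs of cycles only on the scale $\log\log B$. We also prove a matching lower bound.

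Several ingredients of the proof have precedents. Eliminating coordinates in random order, and controlling the Schur complements by Freedman's inequality, is the method of Kyng and Sachdeva \cite{KS} for Laplacian systems. Exchanging damping for randomness along a martingale is the idea behind \cite{vSW}. The recent work \cite{OAI} on the Anderson model also reveals the disorder in stages and, like \cite{BDH}, measures the spreading of rows by their fourth moments. The equation for intensities in section \ref{sec:semi} is a time-dependent version of the $T$-equation of \cite{EKYY}.

\section{Notation and statement of results}

\subsection{Quantum graphs}

Graphs are simple, connected and $d$-regular with $d\geq4$. We put $q=d-1$ and $N=2B$. Bonds are denoted by $e,g$ and directed bonds by $x,y,a,c,u$. We identify a bond with its two directed bonds, and write $1_A$ for the coordinate projection of $\C^N$ belonging to a set $A$ of bonds.

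Each vertex $v$ carries an \emph{equi-transmitting} matrix $\sigma_v$. This is a unitary $d\times d$ matrix with zero diagonal, whose other entries have modulus $q^{-1/2}$. The matrices may vary from vertex to vertex and need not be symmetric. They form the unitary bond-scattering matrix $S$, with $|S_{xy}|^2=1/q$ if $x$ feeds into $y$ and $y$ is not the reversal of $x$, and $S_{xy}=0$ otherwise. The classical evolution is the doubly stochastic matrix $M_{xy}=|S_{xy}|^2$.

Given a number $w_e$ for each bond, put $w_x=w_e$ for $x\in e$, and
\[
 U(w)=DS,\qquad D=\diag(w_x).
\]
If the bond lengths are $L_e$, the quantum evolution operator at wave number $k$ is $U(w)$ with $w_e=\mathrm e^{\mathrm ikL_e}$.

\subsection{Notions of graph theory}

We call the graph a \emph{$\beta$-expander} if every eigenvalue of its connectivity matrix, other than the simple eigenvalue $d$, has modulus at most $d-\beta$. Let $J$ be the matrix with all entries $1/N$. By \cite[theorem 4.7]{BW}, a $\beta$-expander satisfies
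\begin{equation}\label{eq:mix}
 \|M^t-J\|\leq C\mathrm e^{-\gamma t},\qquad t\geq0,
\end{equation}
where $C$ and $\gamma\in(0,\frac14]$ depend only on $d$ and $\beta$.

Distances between bonds are measured in the line graph. The \emph{ball} of radius $r$ about a bond is the subgraph formed by the bonds within distance $r$ of it, of which there are at most $3q^r$. The graph is \emph{$\rho$-tangle-free} if each ball of radius $\rho$ contains at most one cycle. This holds, in particular, if the girth exceeds $2\rho+3$.

\subsection{The rate of quantum ergodicity}

An observable is a vector $f\in\C^N$. Write $F=\diag(f)$, and let $\{\phi_j(k)\}$ be any orthonormal eigenbasis of the quantum evolution operator, depending measurably on $k$. The quantum variance is
\[
 V(f,B)=\limsup_{k_*\to\infty}\frac1{k_*}\int_0^{k_*}\frac1N\sum_{j=1}^N
 \Big|\langle\phi_j(k),F\phi_j(k)\rangle-\frac1N\tr F\Big|^2\,\mathrm dk .
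\]
This is the definition in \cite{BW}, except that we do not assume the limit to exist. If $f_0$ is $f$ minus its mean, the classical variance is
\[
 \Vcl(f)=\frac1N\Big(\|f_0\|^2+2\Re\sum_{t\geq1}\langle f_0,M^tf_0\rangle\Big).
\]

For $|f_x|\leq\kappa$, the estimate of \cite[theorem 2.2]{BW} is
\begin{equation}\label{eq:BW}
 V(f,B)=O\Big(\frac{\kappa^2}{T\beta^2}\Big)+O\Big(\frac{\kappa^2q^T|\mathcal C_{B,2T}|}{BT^2}\Big),
\end{equation}
where $\mathcal C_{B,2T}$ is the set of bonds on cycles of length at most $2T$. It is useful only for $T=O(\log B)$. Our main result is the following.

\begin{theorem}\label{thm:main}
For $d\geq4$ and $\beta>0$ there are constants $C_0$ and $B_0$ with the following property. Consider a $d$-regular $\beta$-expander on $B\geq B_0$ bonds which is $(C_0\log\log B)$-tangle-free. Quantise it with equi-transmitting matrices and with bond lengths that are linearly independent over $\mathbb Q$. Then every observable with $|f_x|\leq\kappa$ satisfies
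\begin{equation}\label{eq:main}
 V(f,B)\leq\frac CB\Big(\Vcl(f)+\frac{\kappa^2}{\log B}\Big),
\end{equation}
where $C$ is an absolute constant. In particular $V(f,B)=O_{d,\beta}(\kappa^2/B)$.
\end{theorem}

The order is optimal for every graph, with no assumption on expansion or on cycles.

\begin{theorem}\label{thm:lower}
Consider any $d$-regular graph, $d\geq4$, with equi-transmitting matrices and rationally independent bond lengths. There is an observable $f$ with values $\pm1$, equal on the two directions of each bond, such that $V(f,B)\geq c/B$. Here $c>0$ depends only on $d$.
\end{theorem}

Unlike \eqref{eq:BW}, theorem \ref{thm:main} has a hypothesis on the bond lengths. It cannot be dropped: in section \ref{sec:ex} we give equilateral Ramanujan graphs with $V(f,B)\geq cB^{-2/3}$. We do not find the sharp constant in \eqref{eq:main}. Nor do we decide whether the radius $C_0\log\log B$ can be replaced by a large constant.

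The proof of theorem \ref{thm:main} has three parts. In section \ref{sec:scat} we bound the quantum variance in terms of a graph in which a few bonds have been opened. In section \ref{sec:semi} we open $B/(\log B)^{O(1)}$ bonds. A wave then escapes within a polylogarithmic time, during which we can compare it with the classical walk. In section \ref{sec:dyn} we close these bonds again until only boundedly many are left, which takes us to the Heisenberg time. Both theorems are proved in section \ref{sec:proof}.

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. Constants $C,c$ are absolute in sections \ref{sec:scat} and \ref{sec:dyn}, and may depend on $d,\beta$ in section \ref{sec:semi}.

\section{Scattering argument}\label{sec:scat}

By treating real and imaginary parts separately and subtracting the mean, we may assume that $f$ is real and $\tr F=0$. From now on the phases $w_e$ are independent and uniform on the unit circle. For each $w$ choose an orthonormal basis with $U(w)\psi_j=z_j\psi_j$ that diagonalises the compression of $F$ to each eigenspace.

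\begin{lemma}\label{lem:torus}
We have $NV(f,B)\leq\E\sum_j\langle\psi_j,F\psi_j\rangle^2$.
\end{lemma}
\begin{proof}
The sum is the squared Hilbert--Schmidt norm of the projection of $F$ onto the commutant of $U$, so it dominates the corresponding sum for any other eigenbasis. It is at most $\|T^{-1}\sum_{t<T}U^tFU^{-t}\|_\HS^2$ for every $T$, and is the limit of this quantity as $T\to\infty$. The latter is continuous in $w$, so by the Kronecker--Weyl theorem its average over $k$ equals its expectation. Now let $T\to\infty$.
\end{proof}

Let $A$ be a set of bonds, called \emph{open}; the other bonds are \emph{closed}. Put $\Theta=1-1_A$ and $U_A=\Theta U$. When $1-U_A$ is invertible, define
\[
 G=(1-U_A)^{-1},\qquad \Xi=G1_A,\qquad R=1_AS\,\Xi,\qquad Q=\Xi^*F\,\Xi .
\]
We regard $R$ and $Q$ as matrices on $\C^A$, which has dimension $2|A|$. None of these matrices depends on the phases of the open bonds.

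The vector $\psi=\Xi v$ is the unique one that equals $v$ on $A$ and satisfies $\psi=U\psi$ off $A$. As $\|S\psi\|=\|\psi\|$, the scattering matrix $R$ is unitary. From $U_AU_A^*=\Theta$ we get
\begin{equation}\label{eq:ward}
 \Xi\,\Xi^*=G+G^*-1 .
\end{equation}
We shall follow the two quantities
\[
 Z=\tr Q^2,\qquad \Upsilon=(\tr Q)^2 .
\]

The next lemma is a form of spectral averaging.

\begin{lemma}\label{lem:avg}
If $Y(w)\geq0$ does not depend on the phases of the bonds in $A$, then
\[
 \E\sum_j\|1_A\psi_j\|^2\,Y(\bar z_jw)=2|A|\,\E Y .
\]
\end{lemma}
\begin{proof}
Both sides are integrals of $Y$ against finite measures, so it suffices to check the identity for monomials in the closed phases and their inverses. If $Y$ has total degree $t$, the left side is $\sum_{x\in A}\E[(U^{-t})_{xx}Y]$. For $t=0$ this is $2|A|\,\E Y$. For $t\neq0$ every term of $(U^{-t})_{xx}$ contains a non-zero power of $w_x$, so both sides vanish.
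\end{proof}

Now let $e_1,\dots,e_{n_0}$ be a random list of distinct bonds, independent of $w$, whose length may also be random. Put $A_n=\{e_1,\dots,e_n\}$, and suppose that
\begin{equation}\label{eq:marg}
 \Prob(n\leq n_0,\ e\in A_n)\leq 2n/B\qquad\text{for all }n,e.
\end{equation}
Let $Z_n$ be the value of $Z$ when $A_n$ is open.

\begin{proposition}\label{prop:red}
Let $\Omega$ be an event invariant under the rotations $w\mapsto zw$, $|z|=1$. Let $\tau\in\{1,\dots,n_0\}$ be defined on $\Omega$, with $1-U_{A_\tau}$ invertible. Suppose that, for each list and each $n$, the event $\Omega\cap\{\tau=n\}$ does not depend on the phases of $A_n$. Then
\[
 V(f,B)\leq2\kappa^2\,\Prob(\Omega^c)+16B^{-2}\,\E[1_\Omega\tau^4Z_\tau].
\]
\end{proposition}
\begin{proof}
Fix $w$ and $j$, and let $\E'$ be the average over the list. By \eqref{eq:marg} and Markov's inequality, with probability at least $\frac12$ the list satisfies
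\[
 \|1_{A_n}\psi_j\|^2\leq8n^3/B\qquad\text{for all }n\leq n_0.
\]
Evaluate $\Omega,\tau,\Xi,Q$ at the phases $\bar z_jw$, for which $\psi_j$ is a fixed vector of $U$. On $\Omega$ we have $\psi_j=\Xi v$ with $v=1_{A_\tau}\psi_j$, so
\[
 \langle\psi_j,F\psi_j\rangle^2=\langle v,Qv\rangle^2\leq Z_\tau\|v\|^4 .
\]
The left side does not depend on the list. Hence
\[
 \langle\psi_j,F\psi_j\rangle^2\leq2\kappa^2\,\E'1_{\Omega^c}
 +\frac{16}B\,\E'\big[1_\Omega\tau^3Z_\tau\|1_{A_\tau}\psi_j\|^2\big].
\]
Sum over $j$ and average over $w$. For the first term use the invariance of $\Omega$. For the second apply lemma \ref{lem:avg} to $1_\Omega1_{\tau=n}Z_n$, for each list and each $n$. Lemma \ref{lem:torus} completes the proof.
\end{proof}

We also need a measure of how well $R$ mixes the open bonds. Let $|A|=n$, and let $\bd X$ be the part of a matrix $X$ on $\C^A$ lying in the $2\times2$ diagonal blocks given by the bonds. On block-diagonal matrices, with the Hilbert--Schmidt norm, define
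\[
 (Y\odot Y')X=\bd(YXY'^*),\qquad \cP=R\odot R .
\]
The entries of $Y\odot Y'$ are $Y_{xy}\overline{Y'_{x'y'}}$, where $x,x'$ lie on one bond and $y,y'$ lie on one bond. The map $\cP$ is a contraction, and $\cP$ and $\cP^*$ fix the identity matrix. Its second singular value $\lambda$ is therefore its norm on traceless matrices.

Put $p_{xy}=|R_{xy}|^2$ and $\mu=\max p_{xy}$. Let $\nu$ be the largest of the sums $\sum_yp_{xy}^2$ and $\sum_xp_{xy}^2$. The matrix $(p_{xy})$ is the compression of $\cP$ to diagonal matrices, so it has norm at most $\lambda$ on vectors of mean zero. Consequently
\begin{equation}\label{eq:numu}
 \mu^2\leq\nu\leq\mu\leq\lambda+\frac1{2n}.
\end{equation}
We call $R$ \emph{flat} if $\lambda\leq(\log n)^{-6}$ and $\nu\leq(\log n)^{-40}$.

\section{Semi-classical argument}\label{sec:semi}

Throughout this section $N$ is large in terms of $d$ and $\beta$. Put
\[
 r_0=\lceil100\log_q\log N\rceil,\qquad P=q^{3r_0}.
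\]
Let $\ell$ be the least multiple of $2r_0$ with $\mathrm e^{\gamma\ell}\geq P^{100}$; then $q^\ell\geq P^{400}$. Put
\[
 r=10\ell,\qquad\rho=100r .
\]
These radii are $O(\log\log N)$, and we choose $C_0$ so that the graph is $\rho$-tangle-free. We use the times
\[
 m=\lceil3\gamma^{-1}\log N\rceil,\qquad m'=mq^{2r_0}\lceil\log N\rceil^2,\qquad T=20m'\lceil\log N\rceil .
\]
Note that $T\log^3N\leq P$, and that $P$ and $q^\rho$ are bounded by powers of $\log N$. By \eqref{eq:mix} the entries of $M^m$ lie between $1/(2N)$ and $2/N$.

A bond is \emph{$s$-good} if the ball of radius $s$ about it is a tree. Let $\cB_s$ be the set of directed bonds that are not $s$-good. A set $A$ is \emph{admissible} if its bonds are $5r$-good, their mutual distances exceed $2r_0$, and $|A|\geq q^{-2r_0}B/12$. We fix an admissible set and prove the following.

\begin{proposition}\label{prop:start}
There is a rotation-invariant event $\Omega$, depending only on the closed phases, with $\Prob(\Omega^c)\leq N^{-10}$. On $\Omega$ the matrix $1-U_A$ is invertible and $R$ is flat. Moreover
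\[
 \E[1_\Omega(Z+\Upsilon)]\leq N\Big(\Vcl(f)+\frac{\kappa^2}{\log N}\Big).
\]
\end{proposition}

All the estimates below hold also for the transposed matrices, which describe the same paths run backwards.

\subsection{Classical dynamics on the open graph}

Let $K=M\Theta$ describe the classical walk killed on $A$. We write $M^j(x,A)=\sum_{y\in A}M^j(x,y)$, and $s_i$ for the $i$th singular value.

In a connected graph with at most one cycle, at most two non-backtracking paths of a given length join two given directed bonds, one for each direction around the cycle. Hence
\begin{equation}\label{eq:two}
 M^t(x,y)\leq2q^{-t},\qquad t\leq\rho .
\end{equation}

\begin{lemma}\label{lem:cl}
\begin{enumerate}
\item[(i)] If $s\in\{r,5r\}$ and $j\geq4s$, then $M^j(x,\cB_s)\leq q^{-2s}$. The same bound holds with any ball of radius $s$ in place of $\cB_s$. Also $|\cB_s|\leq q^{-2s}N$.
\item[(ii)] $M^j(x,A)\leq4q^{-r_0}$ if $j\geq r_0$, or if $x\in A$ and $j\geq1$. Also $|A|\leq2q^{-r_0}N$.
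\item[(iii)] The row sums of $K^{m'}$ are at most $1/N$, and $s_2(K^\ell)\leq P^{-25}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $M$ is stochastic, it is enough to prove (i) for $j=4s$. The ball of radius $5s$ about $x$ has at most one cycle. So all elements of $\cB_s$ within distance $4s$ of $x$ lie in one ball of radius $s$, centred on that cycle. By \eqref{eq:two} such a ball has probability at most $12q^{-3s}$. Summing over $x$ bounds $|\cB_s|$.

Part (ii) is similar, since a ball of radius $r_0$ contains at most one bond of $A$. If $x\in A$ and $1\leq j<r_0$, then $M^j(x,A)=0$.

The row sums of $K^m$ are at most $1-|A|/N$, which gives the first claim of (iii). For the second we use the entrywise bound
\[
 0\leq M^{2r_0}-K^{2r_0}\leq\sum_{i=1}^{2r_0}M^i1_AM^{2r_0-i}.
\]
By (ii) and Schur's test each term has norm at most $2q^{-r_0/2}$. With \eqref{eq:mix} this gives $s_2(K^{2r_0})\leq\mathrm e^{-\gamma r_0}$. The product $s_1s_2$ is submultiplicative, so $s_2(K^\ell)^2\leq\mathrm e^{-\gamma\ell/2}\leq P^{-50}$.
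\end{proof}

\subsection{Decay of amplitudes}

For $t\geq1$ let $H_t=SU_A^{t-1}$ and $I_t(x,y)=|H_t(x,y)|^2$. Thus $H_t(x,y)$ is a sum over non-backtracking paths of $t$ steps from $x$ to $y$ whose intermediate bonds are closed. The matrices $H_t$ are contractions and $H_{s+t}=H_s\Theta DH_t$. For $t\leq\rho$ there are at most two paths, so
\begin{equation}\label{eq:short}
 |H_t(x,y)|\leq2q^{-t/2},\qquad I_t\leq2K^{t-1}M\quad\text{entrywise}.
\end{equation}
Let $\partial_e$ be the derivative with respect to $\arg w_e$. For a closed bond $e$,
\begin{equation}\label{eq:der}
 \partial_eH_t(x,y)=\mathrm i\sum_{c\in e}\sum_{j=1}^{t-1}H_j(x,c)\,w_c\,H_{t-j}(c,y).
\end{equation}
We measure $H_t$ in $L^{P/t}$, because H\"older's inequality then bounds each product in \eqref{eq:der} by $\|H_j(x,c)\|_{P/j}\|H_{t-j}(c,y)\|_{P/(t-j)}$.

\begin{lemma}\label{lem:amp}
For $\rho/4\leq t\leq T$ and all $x,y$,
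\[
 \|H_t(x,y)\|_{P/t}\leq\alpha_t:=\big(q^{-\rho/10}\mathrm e^{-t/m}+P^2N^{-1/2}\big)\mathrm e^{-t/m'} .
\]
\end{lemma}
\begin{proof}
We use two elementary properties of $\alpha$. First,
\[
 \alpha_j\alpha_{s-j}\leq3q^{-\rho/10}\alpha_s .
\]
Second, $\alpha_{s-j}\leq C\alpha_s$ if $j\leq m$, or if $j\leq m'$ and $s\geq2m'$. For $t\leq\rho$ the lemma follows from \eqref{eq:short}. Let $t>\rho$, and assume the lemma for smaller times.

\emph{Step 1: interference terms.} We have $I_{s+1}=KI_s+\cE_s$, where
\[
 \cE_s(x,y)=\sum_{a\neq a'}S_{xa}\overline{S_{xa'}}\,w_a\bar w_{a'}\,H_s(a,y)\overline{H_s(a',y)}
\]
and the sum is over closed directed bonds. Let $\rho/2\leq s<t$, so that $\|\cE_s(x,y)\|_{P/2s}\leq C\alpha_s^2$.

Suppose that $u$ is $r$-good and $\dist(u,y)>r$. Let $\Sigma$ be the set of closed directed bonds reached from $u$ in $\ell+1$ steps. Then $(K^\ell\cE_s)(u,y)$ has the form considered in lemma \ref{lem:dec}, with deterministic coefficients satisfying $\sum|\Gamma_{aa'}|^2\leq q^{-\ell}$.

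Let $a\in\Sigma$, and let $c$ lie on a bond $e$ of $\Sigma$. A path starting at $a$ moves away from $u$ until it leaves the ball of radius $r$. So $H_j(a,c)=0$ for $j<9\ell$. Also $H_j(c,y)=0$ for $j<9\ell$. In \eqref{eq:der}, use \eqref{eq:short} for a factor of length less than $\rho/4$, and the induction hypothesis for the other factors. This gives
\[
 \|\partial_eH_s(a,y)\|_{P/s}\leq CTq^{-9\ell/2}\alpha_s .
\]
By lemma \ref{lem:dec},
\[
 \|(K^\ell\cE_s)(u,y)\|_{P/2s}\leq C\big(Pq^{-\ell/2}+Tq^{-3\ell/2}\big)\alpha_s^2 .
\]
By lemma \ref{lem:cl}(i), after $4r$ or more steps the walk is at one of the excluded points $u$ with probability at most $2q^{-2r}$. Therefore, for all $u$ and $y$,
\begin{equation}\label{eq:speckle}
 \|(K^i\cE_s)(u,y)\|_{P/2s}\leq P^{-100}\alpha_s^2,\qquad i\geq5r .
\end{equation}

\emph{Step 2: averaged intensities.} We claim that
\begin{equation}\label{eq:smooth}
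 \|(K^{5r}I_s)(u,y)\|_{P/2s}\leq CP^{-4}\alpha_s^2,\qquad 3\rho/4\leq s<t .
\end{equation}
Write
\[
 K^{5r}I_s=K^{5r+j}I_{s-j}+\sum_{i=0}^{j-1}K^{5r+i}\cE_{s-1-i},
\]
with $j$ chosen as follows.
\begin{itemize}
\item If $s\leq\rho/2+m$, take $j=s-\rho/2$. The first term is at most $4q^{-\rho/2}$, by \eqref{eq:short}.
\item If $\rho/2+m<s\leq2m'$, take $j=m$. The first term is at most $2/N$, since the column sums of $I_{s-j}$ are at most $1$.
\item If $s>2m'$, take $j=m'$. The first term has norm at most $\alpha_{s-m'}^2/N$, by lemma \ref{lem:cl}(iii).
\end{itemize}
In each case the first term has norm at most $CP^{-4}\alpha_s^2$. By \eqref{eq:speckle} the sum has norm at most $CTP^{-100}\alpha_s^2$. This proves \eqref{eq:smooth}.

\emph{Step 3: single amplitudes.} Given $x$ and $y$, choose $h\in\{5r,15r\}$ with $|\dist(x,y)-h|\geq5r$. Now let $\Sigma$ be the set of closed bonds at distance exactly $h$ from $x$. Averaging $H_t(x,y)$ over their phases leaves only paths inside the ball of radius $h$. There are at most two of these, so the average has modulus at most $2q^{-t/2}\leq\alpha_t/2$. By \eqref{eq:pisier} and \eqref{eq:der},
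\[
 \|H_t(x,y)\|_{P/t}\leq\frac{\alpha_t}2+C\sqrt P\sum_j\Big\|\sum_{c\in\Sigma}I_j(x,c)I_{t-j}(c,y)\Big\|_{P/2t}^{1/2}.
\]
Only terms with $j\geq5r$ and $t-j\geq5r$ occur.

If $j<\rho/4$, the inner sum is at most $2(K^jI_{t-j})(x,y)$, by \eqref{eq:short}. Its norm is then at most $CP^{-4}\alpha_t^2$, by \eqref{eq:smooth}. If $t-j<\rho/4$, the transposed estimates give the same bound. In the remaining case the norm is at most $Cq^{15r}q^{-\rho/5}\alpha_t^2\leq P^{-4}\alpha_t^2$. The second term on the right is thus at most $CTP^{-3/2}\alpha_t\leq\alpha_t/2$.
\end{proof}

Put $p=\lceil\log N\rceil^2$ and $t_0=m\lceil\log N\rceil$. Lemma \ref{lem:amp} and \eqref{eq:short} give
\begin{equation}\label{eq:amp}
 \|H_t(x,y)\|_{8p}\leq
 \begin{cases}
 2q^{-9\ell/2},&9\ell\leq t\leq T,\\
 2P^2N^{-1/2},&t_0\leq t\leq T,\\
 N^{-20},&t=T.
 \end{cases}
\end{equation}
A random variable exceeds $\mathrm e$ times its $L^p$ norm with probability at most $\mathrm e^{-p}$. Also, taking a maximum of $N^{O(1)}$ random variables increases a common bound on their $L^p$ norms by a factor of at most $2$.

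\subsection{Quantum--classical correspondence}

\begin{lemma}\label{lem:step}
Let $x,x'$ lie on the same $r$-good bond, let $\ell<s,t\leq T$, and let $X(w)$ be a smooth matrix-valued function. Then
\begin{multline*}
 \Big\|(H_sXH_t^*)(x,x')-\delta_{xx'}\sum_aK^\ell(x,a)\,(H_{s-\ell}XH_{t-\ell}^*)(a,a)\Big\|_p\\
 \leq P^{-100}\big\|\,\|X\|\,\big\|_{2p}+Cq^{3\ell}\max\big\|(H_{s-\ell}(\partial_eX)H_{t-\ell}^*)(a,a')\big\|_p .
\end{multline*}
The maximum is over all $a,a'$ and all closed bonds $e$ at distance $\ell$ from $x$.
\end{lemma}
\begin{proof}
Put $\tilde X=H_{s-\ell}XH_{t-\ell}^*$. Let $\Sigma$ be the set of closed directed bonds reached in $\ell$ steps from $x$ or from its reversal. Then
\[
 (H_sXH_t^*)(x,x')=\sum_{a,a'\in\Sigma}\Gamma_{aa'}w_a\bar w_{a'}\tilde X_{aa'},\qquad
 \Gamma_{aa'}=H_\ell(x,a)\overline{H_\ell(x',a')}.
\]
Since the ball is a tree, the terms with $a=a'$ are exactly those subtracted in the statement. We apply lemma \ref{lem:dec} to the others. We have $|\Gamma_{aa'}|\leq q^{-\ell}$ and $|\Sigma|\leq2q^\ell$, so
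\[
 \sum|\Gamma_{aa'}\tilde X_{aa'}|^2\leq2q^{-\ell}\|X\|^2 .
\]
By \eqref{eq:der}, the part of $\partial_e\tilde X_{aa'}$ in which $X$ is not differentiated has modulus at most
\[
 \|X\|\sum_{c\in e}\sum_{j\leq T}\big(|H_j(a,c)|+|H_j(a',c)|\big).
\]
As before only $j\geq9\ell$ contributes, so \eqref{eq:amp} applies. Finally, $Cpq^{-\ell/2}+CTq^{-3\ell/2}\leq P^{-100}$.
\end{proof}

Take $s=t$, $x=x'$ and $X=\diag(v)$, where $v$ is deterministic and $|v_y|\leq1$. Put $\delta_t=(I_t-K^{t-1}M)v$. The lemma shows that, for $t>\ell$,
\[
 \|(\delta_t-K^\ell\delta_{t-\ell})(x)\|_p\leq P^{-100}+2\cdot1_{\cB_r}(x).
\]
For $t\leq\ell$ we have $|\delta_t|\leq2\cdot1_{\cB_r}$. Iterating,
\[
 \|\delta_t(x)\|_p\leq P^{-99}+2\sum_{j=0}^TM^j(x,\cB_r).
\]
If $x\in A$, the terms with $j\leq4r$ vanish. So lemma \ref{lem:cl}(i) gives, for $t\leq T$,
\begin{equation}\label{eq:corr}
 \|\delta_t(x)\|_p\leq2P^{-99}\quad(x\in A),\qquad \frac1N\sum_x\|\delta_t(x)\|_p\leq2P^{-99}.
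\end{equation}

We next show that the contribution of long paths to $\cP$ is almost of rank one. Put $t_1=t_0+\ell$. In the product $\odot$, matrices are understood to be restricted to $\C^A$.

\begin{lemma}\label{lem:rank}
There is a deterministic orthogonal projection $\Pi$, of corank at most one, such that for $t_1<s,t\leq T$,
\[
 \Prob\big(\|\Pi(H_s\odot H_t)\|>P^{-12}\big)\leq\mathrm e^{-p}.
\]
\end{lemma}
\begin{proof}
Put $\cK=H_s\odot H_t$. Let $\cK'X$ be the diagonal matrix with entries
\[
 \sum_aK^\ell(x,a)(H_{s-\ell}XH_{t-\ell}^*)(a,a),\qquad x\in A .
\]
The map $\cK'$ consists of a contraction, followed by $K^\ell$, followed by restriction to $A$. Let $\Pi$ project away from the diagonal matrix given by the restriction of the top left singular vector of $K^\ell$. By lemma \ref{lem:cl}(iii), $\|\Pi\cK'\|\leq P^{-25}$. Hence
\begin{equation}\label{eq:KK}
 \|\Pi\cK\|^2=\|\Pi\cK\cK^*\Pi\|\leq\|(\cK-\cK')\cK^*\|+P^{-25}.
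\end{equation}

The entry of $(\cK-\cK')\cK^*$ in row $(x,x')$ and column $(u,u')$ is the difference estimated in lemma \ref{lem:step}, for the block-diagonal matrix
\[
 X_{yy'}=\overline{H_s(u,y)}H_t(u',y').
\]
By \eqref{eq:amp}, $\|X\|$ has $L^{2p}$ norm at most $CP^4/N$. So every entry has $L^p$ norm at most $CP^4/N$.

Now suppose that $\dist(x,u)>r$, and let $e$ be at distance $\ell$ from $x$. By \eqref{eq:der} and the Cauchy--Schwarz inequality in $y$,
\[
 \sum_{y,y'}|\partial_eX_{yy'}|\leq2\sum_{c\in e}\ \sum_{9\ell\leq j\leq T}\big(|H_j(u,c)|+|H_j(u',c)|\big).
\]
Bound the entries of $H_{s-\ell}$ and $H_{t-\ell}$ by their maxima and use \eqref{eq:amp}. The maximum in lemma \ref{lem:step} is then at most $CTq^{-9\ell/2}P^4/N$. So the entry has $L^p$ norm at most $P^{-90}/N$.

In each row and each column there are only $O(q^r)$ entries with $\dist(x,u)\leq r$. By Schur's test, $\|(\cK-\cK')\cK^*\|$ has $L^p$ norm at most $CP^{-90}$. The lemma now follows from \eqref{eq:KK}.
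\end{proof}

\begin{proof}[Proof of proposition \ref{prop:start}]
Let $\Omega$ be the event on which the following three conditions hold:
\begin{itemize}
\item $\|H_T\|\leq N^{-18}$;
\item for $t\leq t_1$, the row and column sums of $1_AI_t1_A$ are at most $5q^{-r_0}$;
\item $\|\Pi(H_s\odot H_t)\|\leq P^{-12}$ for $t_1<s,t\leq T$.
\end{itemize}
It is rotation-invariant because each $H_t$ is homogeneous in $w$. We have $\Prob(\Omega^c)\leq N^{-10}$: use \eqref{eq:amp} for the first condition, \eqref{eq:corr} and lemma \ref{lem:cl}(ii) for the second, and lemma \ref{lem:rank} for the third.

On $\Omega$ we have $\sum_{t>T}\|H_t\|\leq2TN^{-18}$. So $G=\sum_{t\geq0}U_A^t$ converges, and $R=\sum_{t\geq1}1_AH_t1_A$. Let $R_1$ be the part of this sum with $t_1<t\leq T$. The rows and columns of $R-R_1$ have Euclidean norm at most
\[
 3t_1q^{-r_0/2}+2TN^{-18}\leq(\log N)^{-47}.
\]
Schur's test gives $\|\cP-R_1\odot R_1\|\leq C(\log N)^{-47}$. As $\|\Pi(R_1\odot R_1)\|\leq T^2P^{-12}$, we obtain $\lambda\leq(\log N)^{-41}$. By \eqref{eq:numu}, $R$ is flat.

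By \eqref{eq:ward}, $Z=\tr(FWFW)$ and $\Upsilon=(\tr FW)^2$, where $W=G+G^*-1$. We may replace $W$ by
\[
 W_T=1+\sum_{t=1}^T(U_A^t+U_A^{*t})
\]
and then drop the indicator $1_\Omega$, with a total error $O(\kappa^2)$. By homogeneity in $w$,
\[
 \E\tr(FW_TFW_T)=\|f\|^2+2\sum_{t=1}^T\langle f,\Theta\,\E I_t\,f\rangle .
\]
By \eqref{eq:corr} and lemma \ref{lem:cl}(iii), this equals
\[
 2\langle f,(1-\Theta M)^{-1}f\rangle-\|f\|^2+O(N\kappa^2P^{-98}).
\]

It remains to remove the killing. Put $h=\sum_{t\geq0}M^tf$ and $\tilde h=\sum_{t\geq0}(M^{\mathrm T})^tf$. Their entries are $O(m\kappa)$, and $N\Vcl(f)=2\langle f,h\rangle-\|f\|^2$. We have
\[
 (1-\Theta M)^{-1}f=h-\chi,\qquad \chi=(1-\Theta M)^{-1}1_AMh .
\]
The matrix $(1-\Theta M)^{-1}1_A$ is stochastic, so the entries of $\chi$ are also $O(m\kappa)$. Since $(1-M)\chi=1_AM(h-\chi)$,
\[
 |\langle f,\chi\rangle|=|\langle\tilde h,1_AM(h-\chi)\rangle|\leq C|A|m^2\kappa^2\leq CN\kappa^2(\log N)^{-98}.
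\]
This gives the required bound for $Z$.

Finally, homogeneity gives $\E(\tr FW_T)^2=2\sum_{t=1}^T\E|\tr FU_A^t|^2$. A given monomial in $w$ occurs in $U_A^t(x,x)$ for at most $2t$ directed bonds $x$. So, by Parseval's identity and the Cauchy--Schwarz inequality,
\[
 \E|\tr FU_A^t|^2\leq2t\kappa^2\sum_x\E I_t(x,x).
\]
If $x$ is $r$-good, then $I_t(x,x)=0$ for $t\leq r$, and \eqref{eq:amp} applies for $t>r$. Thus
\[
 \E(\tr FW_T)^2\leq CT^2N\kappa^2\big(q^{-9\ell}+q^{-2r}\big),
\]
which is negligible.
\end{proof}

\section{Dynamical argument}\label{sec:dyn}

We now run a Markov chain on the pairs $(R,Q)$. When $n$ bonds are open, we choose one of them, $e$, uniformly at random, and close it with its uniform phase $w_e$. The index $\circ$ stands for the other open bonds, and primes denote the new state.

\subsection{Closing one bond}

Suppose that $\mu\leq1/16$, so that the $2\times2$ block $R_{ee}$ has norm at most $\frac12$. Put
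\[
 \zeta=w_e(1-w_eR_{ee})^{-1}.
\]
This is a power series in $w_e$ with no constant term. It satisfies $\|\zeta\|\leq2$ and $\|\zeta-w_e\|\leq4\sqrt\mu$.

Closing $e$ imposes the equation $v_e=w_e(Rv)_e$, which has the unique solution $v_e=\zeta R_{e\circ}v_\circ$. So $1-U_{A\setminus e}$ is invertible, and
\begin{equation}\label{eq:update}
 R'=(R+\delta)_{\circ\circ},\quad \delta=R_{\cdot e}\zeta R_{e\cdot},\qquad
 Q'=\Lambda^*Q\Lambda,\quad \Lambda=\begin{pmatrix}1\\ \zeta R_{e\circ}\end{pmatrix}.
\end{equation}
Using $1+\zeta R_{ee}=\bar w_e\zeta$ and the unitarity of $R$, one finds
\begin{equation}\label{eq:LL}
 \Lambda\Lambda^*=1+\Gamma+\Gamma^*,\qquad \Gamma=1_e\zeta R_{e\cdot}.
\end{equation}
Since $R'=R_{\circ\cdot}\Lambda$ and $R_{\circ\cdot}\Gamma^*=0$, it follows that
\begin{equation}\label{eq:rev}
 R'\Lambda^*=\tilde\Lambda^*R,\qquad \tilde\Lambda=\begin{pmatrix}1\\ \zeta^*R_{\circ e}^*\end{pmatrix}.
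\end{equation}

We group the steps into \emph{stages}. A stage starts from a flat matrix on $n$ bonds and ends when $\lceil n/2\rceil$ bonds are left. It \emph{fails}, and the chain is stopped, as soon as one of the bounds
\begin{equation}\label{eq:barrier}
 \lambda\leq2(\log n)^{-6},\qquad \nu\leq2(\log n)^{-40}
\end{equation}
is violated, or if its final matrix is not flat. Stages are started only when $n\geq n_*$, where $n_*$ is a large absolute constant. Before every step we therefore have $\mu\leq2(\log n)^{-20}$.

\subsection{Persistence of flatness}

\begin{lemma}\label{lem:flat}
Whatever its flat initial matrix, a stage that starts with $n\geq n_*$ bonds fails with probability at most $n^{-12}$.
\end{lemma}
\begin{proof}
When $n$ is halved, the thresholds in the definition of flatness increase by at least $c(\log n)^{-7}$ and $c(\log n)^{-41}$. It therefore suffices to show that, with the stated probability, $\lambda$ and $\nu$ never exceed their initial values by more than $2(\log n)^{-8}$ and $2(\log n)^{-42}$ respectively. We sum increments up to and including the step at which the chain stops. Thus \eqref{eq:barrier} holds before each step considered. Let $i\in[n/2,n]$ be the current number of open bonds.

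\emph{The bound on $\nu$.} Fix a row $x$; columns are treated in the same way. Put
\[
 p_{xe}=\sum_{c\in e}p_{xc},\qquad p_{ey}=\sum_{c\in e}p_{cy},\qquad \eta_e=p_{xe}\sum_yp_{xy}p_{ey}.
\]
Then $|\delta_{xy}|^2\leq4p_{xe}p_{ey}$ and $\eta_e\leq4\mu\nu$. Splitting the matrix $(p_{xy})$ into its constant part and a part of norm at most $\lambda$, we get
\[
 \sum_e\eta_e\leq\frac1i+2\lambda\nu .
\]
While $x$ stays open, each step increases $\sum_yp_{xy}^2$ by at most
\[
 \xi=\sum_y\big(|R_{xy}+\delta_{xy}|^4-|R_{xy}|^4\big)=\xi_1+\xi_2,\qquad
 \xi_1=4\Re\sum_yp_{xy}\overline{R_{xy}}\,\delta_{xy}.
\]
Here $\xi_1$ has mean zero in $w_e$, and
\[
 \xi_1^2\leq C\nu\eta_e,\qquad |\xi_2|\leq C(\eta_e+\nu p_{xe}^2).
\]
Thus $|\xi|\leq C\nu\sqrt\mu\leq C(\log n)^{-50}$. Over the stage, the conditional means of $\xi$ add up to at most $C(\log n)^{-46}$, and the conditional variances to at most $C(\log n)^{-86}$. By \eqref{eq:freedman}, the partial sums exceed $2(\log n)^{-42}$ with probability at most $2\exp(-c\log^2n)$. Take a union bound over the $4n$ rows and columns.

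\emph{The bound on $\lambda$.} Let $\Pi_i$ project onto the traceless block-diagonal matrices supported on the $i$ bonds currently open. These projections decrease as the chain runs. By \eqref{eq:update}, at any time $\lambda$ is at most its initial value plus the norm of the sum of the past increments
\[
 \mathcal I=\Pi_i(\delta\odot R+R\odot\delta+\delta\odot\delta)\Pi_i .
\]
The first two terms have mean zero in $w_e$. For the third,
\[
 \delta\odot\delta=\cP\mathcal Z_e\cP,
\]
where $\mathcal Z_e$ replaces the block $X_{ee}$ by $\zeta X_{ee}\zeta^*$ and annihilates the other blocks. The conditional mean of $\mathcal Z_e$ has norm at most $4/i$. Hence the conditional mean of $\mathcal I$ has norm at most $4\lambda^2/i$, and these norms add up to at most $C(\log n)^{-12}$.

To bound the fluctuations, note that $\delta\odot R$ is a sum, over $c,c'\in e$, of terms $\zeta_{cc'}D_c\hat RD'_{c'}$. In the basis indexed by the pairs $(x,x')$ and $(y,y')$, the matrices $D_c$ and $D'_{c'}$ are diagonal with entries $R_{xc}$ and $R_{c'y}$, while $\hat R$ has entries $\overline{R_{x'y'}}$. We have
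\[
 \|\hat R\|\leq2,\qquad \|D_c\|,\|D'_{c'}\|\leq\sqrt\mu,\qquad \sum_cD_cD_c^*=\sum_{c'}D_{c'}'^*D'_{c'}=1,
\]
where the last two sums run over all open directed bonds. The term $R\odot\delta$ is similar. For the third term, let $\pi_e$ project onto the block $e$. Then $\|\cP\pi_e\|^2\leq C\mu$ and $\sum_e\cP\pi_e\cP^*\leq1$, and the same holds for $\cP^*$.

It follows that $\|\mathcal I\|\leq C\mu$, and that the conditional means of $\mathcal I\mathcal I^*$ and $\mathcal I^*\mathcal I$ have norm at most $C\mu/i$. By \eqref{eq:freedman}, the centred partial sums exceed $(\log n)^{-8}$ in norm with probability at most $Cn\exp(-c\log^4n)$.
\end{proof}

\subsection{Evolution of the observable}

We shall see that the growth of $Z$ is driven only by diagonal blocks, and that these decay because their bonds are being closed. Put
\[
 \Delta=\|\bd Q\|_\HS^2+\|\bd(RQ)\|_\HS^2+\|\bd(RQR^*)\|_\HS^2\leq3Z .
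\]

\begin{lemma}\label{lem:drift}
Consider one step within a stage, with $n$ bonds currently open. Conditionally on the current state,
\begin{gather}
 \E(Z'+\Upsilon')\leq Z+\Upsilon+\frac Cn\Delta,\qquad \E Z'^2\leq\Big(1+\frac Cn\Big)Z^2,\label{eq:dZ}\\
 \E\Delta'\leq\Big(1-\frac1{2n}\Big)\Delta+\frac Cn\Big(\mu Z+\frac\Upsilon n\Big).\label{eq:dD}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{eq:LL},
\[
 Z'=\tr\big(Q(1+\Gamma+\Gamma^*)\big)^2,\qquad \tr Q'=\tr Q+2\Re\tr\big(\zeta(RQ)_{ee}\big).
\]
Non-constant terms that contain only $\zeta$, or only $\zeta^*$, have mean zero in $w_e$. Writing $\E_w$ for this mean, we get
\[
 \E_wZ'=Z+2\,\E_w\tr\big(Q_{ee}\zeta(RQR^*)_{ee}\zeta^*\big),\qquad
 \E_w\Upsilon'\leq\Upsilon+C\|(RQ)_{ee}\|_\HS^2 .
\]
Averaging over $e$ gives the first bound in \eqref{eq:dZ}. The same formula for $Z'$ shows that
\[
 |Z'-Z|\leq C\big(\|Q_{\cdot e}\|_\HS^2+\|(RQ)_{e\cdot}\|_\HS^2\big).
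\]
The bracket sums over $e$ to $2Z$, which gives the second bound.

Let $Y$ be one of $Q$, $RQ$ and $RQR^*$, and put $\Delta_Y=\|\bd Y\|_\HS^2$. By \eqref{eq:update} and \eqref{eq:rev}, $Y'$ equals $\Lambda^*Y\Lambda$, $\tilde\Lambda^*Y\Lambda$ or $\tilde\Lambda^*Y\tilde\Lambda$ respectively. So for a bond $g\neq e$,
\[
 Y'_{gg}=Y_{gg}+Y_{ge}b_2+b_1^*Y_{eg}+b_1^*Y_{ee}b_2,
\]
where each of $b_1,b_2$ is $\zeta R_{eg}$ or $\zeta^*R_{ge}^*$. Put $\omega_{eg}=\|R_{eg}\|_\HS^2+\|R_{ge}\|_\HS^2$. Then $\omega_{eg}\leq8\mu$, and its sum over either index is $4$. The two terms linear in $b_1,b_2$ have mean zero, so
\begin{align*}
 \E_w\|Y'_{gg}\|_\HS^2\leq{}&\|Y_{gg}\|_\HS^2+2\Re\langle Y_{gg},\E_w\,b_1^*Y_{ee}b_2\rangle\\
 &+C\mu\big(\|Y_{ge}\|_\HS^2+\|Y_{eg}\|_\HS^2+\omega_{eg}\|Y_{ee}\|_\HS^2\big).
\end{align*}
Sum over $g\neq e$ and average over $e$. The first term gives $(1-1/n)\Delta_Y$, and the last gives at most $C\mu Z/n$.

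If $Y=RQ$, the middle term vanishes, since $b_1^*Y_{ee}b_2$ contains only $\zeta$. In the other two cases we replace $\zeta$ by $w_e$ and restore the terms with $g=e$, at a cost of $C\sqrt\mu\,\Delta_Y/n$. What remains is
\[
 \frac2n\Re\langle\cP\bd Y,\bd Y\rangle\leq\frac2n\Big(\lambda\Delta_Y+\frac\Upsilon{2n}\Big),
\]
because $\tr Y=\tr Q$. As $\lambda$ and $\mu$ are small, \eqref{eq:dD} follows.
\end{proof}

Starting from a flat matrix on $n_0$ bonds, put $n_{j+1}=\lceil n_j/2\rceil$. Run successive stages until one of them fails or $n_j<n_*$. Let $\tau$ be the number of bonds then open.

\begin{proposition}\label{prop:close}
We have $\E[\tau^4Z_\tau]\leq C(Z_{n_0}+\Upsilon_{n_0})$.
\end{proposition}
\begin{proof}
Let $\Phi=Z+\Upsilon+C_1\Delta$, where $C_1$ is twice the constant in \eqref{eq:dZ}. By lemma \ref{lem:drift}, a step with $n$ open bonds multiplies the mean of $\Phi$ by at most
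\[
 1+\frac Cn\Big((\log n)^{-20}+\frac1n\Big).
\]
The product of these factors over all $n$ converges. So at every time the stopped chain satisfies $\E Z\leq C(Z_{n_0}+\Upsilon_{n_0})$. This bounds the contribution of the event that no stage fails, on which $\tau<n_*$.

Now condition on the start of the stage with $n_j$ bonds. By \eqref{eq:dZ}, the value of $Z$ when this stage ends or is stopped has second moment at most $CZ_{n_j}^2$. By lemma \ref{lem:flat} and the Cauchy--Schwarz inequality,
\[
 \E[Z_\tau;\ \text{this stage fails}]\leq Cn_j^{-6}Z_{n_j}.
\]
On this event $\tau\leq n_j$. Since $\sum_jn_j^{4-6}$ is bounded, the proposition follows.
\end{proof}

\section{The quantum variance of equi-transmitting graphs}\label{sec:proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Colour the $5r$-good bonds greedily with $3q^{2r_0}$ colours, so that bonds of the same colour are at distance greater than $2r_0$. The colour classes that are too small to be admissible contain at most $B/4$ bonds in total. By lemma \ref{lem:cl}(i), the admissible classes therefore contain at least $B/2$ bonds.

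Choose an admissible class with probability proportional to its size $n_0$, and list its bonds in uniformly random order. Then \eqref{eq:marg} holds. Let $\Omega$ be the event given by proposition \ref{prop:start} for this class. On $\Omega$, close the bonds $e_{n_0},e_{n_0-1},\dots$ in turn. Conditionally on the class and on the phases outside it, this is the chain of section \ref{sec:dyn}. Its stopping time $\tau$ satisfies the hypotheses of proposition \ref{prop:red}. Propositions \ref{prop:red}, \ref{prop:close} and \ref{prop:start} now give
\[
 V(f,B)\leq2\kappa^2N^{-10}+\frac{CN}{B^2}\Big(\Vcl(f)+\frac{\kappa^2}{\log N}\Big),
\]
which is \eqref{eq:main}. The last assertion holds because $\Vcl(f)=O_{d,\beta}(\kappa^2)$, by \eqref{eq:mix}.
\end{proof}

The lower bound rests on an algebraic fact about a single vertex.

\begin{lemma}\label{lem:alg}
Let $\sigma$ be an equi-transmitting and $R$ a unitary $d\times d$ matrix, $d\geq4$. Put $W=\diag(w_1,\dots,w_d)$. Then $\det(1-W\sigma WR)$ is not a polynomial in the product $w_1\cdots w_d$.
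\end{lemma}
\begin{proof}
Suppose that it is. Then, for distinct $i,j,k$, the coefficients of $w_iw_j$, $w_i^2w_j^2$ and $w_i^2w_jw_k$ vanish. By the Cauchy--Binet formula this means that
\begin{gather*}
 \sigma_{ij}R_{ji}=-\sigma_{ji}R_{ij},\qquad R_{ii}R_{jj}=R_{ij}R_{ji},\\
 \sigma_{ik}\sigma_{ji}(R_{ii}R_{kj}-R_{ij}R_{ki})+\sigma_{ij}\sigma_{ki}(R_{ii}R_{jk}-R_{ik}R_{ji})=0 .
\end{gather*}
The first two relations give $|R_{ij}|^2=|R_{ii}||R_{jj}|$. By unitarity, all entries of $R$ then have modulus $d^{-1/2}$. So the four products in the third relation have the same modulus. The two that are subtracted are equal, by the first relation. Hence all four are equal, and $R_{ii}R_{jk}=R_{ji}R_{ik}$. This makes $R$ of rank one, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:lower}]
Write $m_j(e)=\|1_e\phi_j(k)\|^2$. Fix a vertex $v$, and let $A$ be the set of its $d$ bonds. For $e,g\in A$ and $w$ in the open polydisc put
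\[
 h_{eg}(w)=\tr\big((1_e-1_g)(1-U(w))^{-1}\big)
 =-\Big(w_e\frac\partial{\partial w_e}-w_g\frac\partial{\partial w_g}\Big)\log\det(1-U(w)).
\]
Let $w_e=\mathrm e^{\mathrm ikL_e}$, $|z|=1$ and $s<1$. Then $2\Re h_{eg}(szw)$ is a sum of Poisson kernels in $z$, with coefficients $m_j(e)-m_j(g)$. So the mean of its modulus over $z$ is at most $\sum_j|m_j(e)-m_j(g)|$. By the Kronecker--Weyl theorem, the lower limit of the $k$-averages of this sum is at least $2\,\E|\Re h_{eg}(sw)|$.

By subharmonicity, this expectation does not increase if we reduce the moduli of the variables in $A$ to $\frac12$. We then let $s\to1$ in the other variables, using Fatou's lemma. For almost all values of those variables, $1-U_A$ is invertible. The scattering matrix of the open graph then has two non-zero blocks. One is the equi-transmitting matrix $\sigma$ at $v$, and the other is a unitary matrix $R_0$ describing the rest of the graph. Thus
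\[
 \det(1-U)=\det(1-U_A)\det(1-W\sigma WR_0),\qquad W=\diag(w_e)_{e\in A}.
\]
The mean of $\sum_{e,g\in A}|\Re h_{eg}|$ over the torus $\{|w_e|=\frac12,\ e\in A\}$ is therefore a continuous function of $(\sigma,R_0)$, which ranges over a compact set. If it vanished, all the $h_{eg}$ would vanish identically, contradicting lemma \ref{lem:alg}. So it is bounded below by a positive constant depending only on $d$.

By the Cauchy--Schwarz inequality, the $k$-averages of
\[
 \sum_{e\in A}\sum_j\big(m_j(e)-1/B\big)^2
\]
have lower limit at least $c/N$. Summing over the vertices, those of $\sum_e\sum_j(m_j(e)-1/B)^2$ have lower limit at least $c$. This last sum is the mean of $\sum_j|\langle\phi_j,F\phi_j\rangle-N^{-1}\tr F|^2$ over the $2^B$ choices of signs $f_e$. One of these choices therefore has $V(f,B)\geq c/N$.
\end{proof}

\section{Examples}\label{sec:ex}

We fix a degree $d$ for which equi-transmitting matrices exist, such as one more than an odd prime \cite{HSW}.

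\subsection{Random regular graphs}

Fix $\beta<d-2\sqrt{d-1}$. With probability tending to one, a uniformly random $d$-regular graph is a $\beta$-expander \cite{Fri} and is $(c\log B)$-tangle-free \cite[lemma 2.1]{LS}. On this event theorems \ref{thm:main} and \ref{thm:lower} give
\begin{equation}\label{eq:order}
 \frac cB\leq\sup_{|f_x|\leq1}V(f,B)\leq\frac CB,
\end{equation}
simultaneously for all equi-transmitting matrices and all rationally independent bond lengths.

\subsection{Ramanujan graphs with large girth}

The non-bipartite Ramanujan graphs of \cite{LPS,Mor} have girth at least $c\log B$. They too satisfy \eqref{eq:order} when the lengths are rationally independent.

The same graphs show that a hypothesis on the lengths is needed. The examples of \cite{LPS} are Cayley graphs of $\mathrm{PSL}_2(\mathbb F_p)$, where $p\to\infty$ through primes. Give every bond length $1$. Label the bonds at each vertex by the generators, and use the same matrix $\sigma$ at every vertex. The evolution operator $\mathrm e^{\mathrm ik}S$ then commutes with the action of the group, and $\C^N$ is a sum of $d$ regular representations.

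Every non-trivial irreducible representation has dimension at least $(p-1)/2\geq cN^{1/3}$. So, apart from eigenspaces of total dimension at most $d$, every eigenspace of $S$ has dimension at least $cN^{1/3}$. Let $\Pi_z$ be the spectral projections, and let the $f_x$ be independent signs with mean value $\bar f=N^{-1}\tr F$. Then
\[
 \E\sum_z\|\Pi_z(F-\bar f)\Pi_z\|_\HS^2=\sum_z\sum_x\Pi_z(x,x)^2-1
 \geq\frac1N\sum_z(\tr\Pi_z)^2-1\geq cN^{1/3}.
\]
For some $f$, an eigenbasis that diagonalises the matrices $\Pi_zF\Pi_z$ therefore has $V(f,B)\geq cB^{-2/3}$.

\appendix
\section{Probabilistic inequalities}

Let $\E_\Sigma$ denote the average over the phases of a set $\Sigma$ of bonds. For smooth $X$ and $p\geq2$,
\begin{equation}\label{eq:pisier}
 \|X-\E_\Sigma X\|_p\leq C\sqrt p\,\Big\|\Big(\sum_{e\in\Sigma}|\partial_eX|^2\Big)^{1/2}\Big\|_p .
\end{equation}
This follows from the corresponding inequality for Gaussian variables \cite[chapter 2]{Pis}, since a uniform angle is a Lipschitz function of a standard Gaussian.

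We also use Freedman's inequality in its matrix form \cite{Tro}. Let $Y_k$ be a martingale of $n\times n$ matrices with $Y_0=0$, whose increments $X_k$ have norm at most $b$. Suppose that the sums of the conditional means of $X_kX_k^*$, and of $X_k^*X_k$, have norm at most $v$. Then
\begin{equation}\label{eq:freedman}
 \Prob\big(\max_k\|Y_k\|\geq t\big)\leq2n\exp\Big(-\frac{t^2}{2v+2bt/3}\Big).
\end{equation}

\begin{lemma}\label{lem:dec}
Let $\Sigma$ be a set of directed bonds lying on distinct bonds. For $a,a'\in\Sigma$ let $X_{aa'}$ be smooth functions of the phases. Let $|\Gamma_{aa'}|\leq1$, where the $\Gamma_{aa'}$ do not depend on the phases of $\Sigma$. Then, for $p\geq2$,
\[
 \Big\|\sum_{a\neq a'}\Gamma_{aa'}w_a\bar w_{a'}X_{aa'}\Big\|_p
 \leq Cp\,\Big\|\Big(\sum_{a\neq a'}|\Gamma_{aa'}X_{aa'}|^2\Big)^{1/2}\Big\|_p
 +C|\Sigma|^3\max\|\partial_eX_{aa'}\|_p,
\]
where the maximum is over $a,a'\in\Sigma$ and the bonds $e$ of $\Sigma$.
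\end{lemma}
\begin{proof}
Add independent uniform angles in $[0,2\pi]$ to the arguments of the phases of $\Sigma$, and let $\tilde X$ be the resulting value of $X$. Every point on the segment joining the old and new arguments is uniformly distributed on the torus. Hence
\[
 \|X_{aa'}-\tilde X_{aa'}\|_p\leq2\pi|\Sigma|\max_e\|\partial_eX_{aa'}\|_p,
\]
and replacing $X$ by $\tilde X$ costs at most the second term.

The pair $(\Gamma,\tilde X)$ has the same law as $(\Gamma,X)$, and it is independent of the original phases of $\Sigma$. For constants $c_{aa'}$, two applications of \eqref{eq:pisier}, with Minkowski's inequality between them, give
\[
 \Big\|\sum_{a\neq a'}c_{aa'}w_a\bar w_{a'}\Big\|_p\leq Cp\Big(\sum_{a\neq a'}|c_{aa'}|^2\Big)^{1/2}.
\]
Apply this conditionally on $(\Gamma,\tilde X)$.
\end{proof}

\end{document}
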